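\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\St}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
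\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Loss of primariness in vector-valued sums]{Loss of primariness in $\ell_1$-, $c_0$- and $\ell_\infty$-sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of $E=\ell_1,c_0,\ell_\infty$ we construct a Banach space $X$ with the uniform primary factorisation property (UPFP) such that $E(X)$ is not primary. Hence the geometric hypotheses in Acuaviva's transfer theorems cannot be removed. For $1<p<\infty$ we show that neither the UPFP nor its non-uniform version, the PFP, passes from $X$ to $\ell_p(X)$, and that the two properties are different. We also prove that the $\ell_p$-sums, $1\le p<\infty$, and the $c_0$-sum of the prime space of Gowers and Maurey are not primary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

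A Banach space $X$ is \emph{primary} if $X\simeq Y\oplus Z$ forces $Y\simeq X$ or $Z\simeq X$. Primariness is usually deduced from a statement about all operators $T$ on $X$, namely that the identity factors through $T$ or through $I-T$. This is the primary factorisation property (PFP). The uniform version (UPFP) requires a bound on the factors which does not depend on $T$. A survey of both properties is given in \cite{AK}.

Acuaviva \cite[Theorems 1.1 and 1.2]{A} proved that the UPFP passes from $X$ to $\ell_1(X)$ if $X^*$ has finite cotype, or if $X$ is isomorphic to its own $\ell_p$- or $c_0$-sum. He also proved that it passes to $c_0(X)$ and $\ell_\infty(X)$ if $X$ has finite cotype, or if $X\simeq\ell_p(X)$ for some $p<\infty$. The sums are then primary. The natural strengthening would assume nothing about $X$ beyond the UPFP, and the last two questions of \cite{A} ask whether the UPFP, the PFP or primariness can be lost in a sum.

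Our main result is that this strengthening is false for all three sums, even if one asks only for primariness of the sum.

\begin{theorem}\label{main1}
Let $E$ be $\ell_1$, $c_0$ or $\ell_\infty$. There is a Banach space $X$ which has the UPFP, with every constant $C>2$, such that $E(X)$ is not primary. In particular, $E(X)$ fails the PFP.
\end{theorem}

Both transfer statements fail for the remaining exponents as well.

\begin{theorem}\label{main2}
Let $1<p<\infty$.
\begin{enumerate}
\item There is a Banach space $X$ with the UPFP such that $\ell_p(X)$ fails the UPFP.
\item There is a Banach space $X$ with the PFP, but without the UPFP, such that $\ell_p(X)$ is not primary.
\end{enumerate}
\end{theorem}

Part (b) also settles the question of Acuaviva and Kania whether the PFP implies the UPFP. Read's space was proposed as a possible counterexample in \cite{AHK}, where it is shown to fail the UPFP and its PFP is left open.

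The spaces above are non-separable. For primariness alone, a known separable reflexive space gives a counterexample.

\begin{theorem}\label{main3}
Let $X$ be the prime shift space of Gowers and Maurey \cite{GM}. Then neither $c_0(X)$ nor any of the spaces $\ell_p(X)$, $1\le p<\infty$, is primary.
\end{theorem}

Thus the last two questions of \cite{A} have affirmative answers.

\subsection{Organisation and proof strategy}

Section~\ref{s:real} turns problems about algebras into problems about Banach spaces. Given countably many operators on a separable space, we build a space $X$ on which every operator compresses to an element of their commutant. It is a vector-valued variant of Edgar's long James space \cite{Ed}. The homomorphism that we use goes back to Loy and Willis \cite{LW}; see \cite{KK} for the long James space and \cite{HK} for a vector-valued version. Encoding an algebra by distinguished subspaces is a classical device \cite{Br}.

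Section~\ref{s:alg} constructs an algebra of infinite matrices, starting from the $\ell_1$-algebra of a Cuntz semigroup (compare \cite{DLR}). Each single entry can be compressed almost to a scalar, and this gives the UPFP. Section~\ref{s:idem} exhibits an idempotent matrix $Q$ such that $Q$ and $I-Q$ both lie in proper ideals. The ideal containing $I-Q$ comes from iterated limits along an idempotent ultrafilter, in the manner of the Arens product. Theorem~\ref{main1} is deduced in Section~\ref{s:proof}.

Theorems~\ref{main2} and~\ref{main3} are proved in Sections~\ref{s:p} and~\ref{s:GM}. Section~\ref{s:final} records what remains open.

\section{Notation and preliminary results}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, operators are bounded and linear, and $\B(X)$ is the algebra of operators on $X$. The letter $E$ stands for $c_0$ or for some $\ell_p$, $1\le p\le\infty$. On $E(X)$ we write $J_n$ and $P_n$ for the coordinate embeddings and projections, and $P_{>n}$ for the tail projections. The \emph{entries} of an operator $T$ on $E(X)$ are $T_{ij}=P_iTJ_j$.

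\begin{definition}
The space $X$ has the \emph{PFP} if for every $T\in\B(X)$ there are $U,V\in\B(X)$ with $UTV=I$ or $U(I-T)V=I$. It has the \emph{UPFP with constant $C$} if one can always arrange that $\|U\|\|V\|\le C$.
\end{definition}

If the range of a projection is isomorphic to the whole space, then the identity factors through that projection. So a space is not primary if it admits a projection $Q$ such that the identity factors through neither $Q$ nor $I-Q$.

We use two classical results.

\emph{The Dixmier--Ng theorem} \cite{Ng}. Suppose that the unit ball of a Banach space $R$ is compact in a Hausdorff locally convex topology. Then $R$ is isometrically the dual of the space of linear functionals that are continuous on the ball in this topology.

\emph{The Ellis--Numakura lemma} \cite{HS}. Let $G$ be a semigroup. Multiply ultrafilters on $G$ by the rule
\[
\lim_{h\to\cU\mathcal V}F(h)=\lim_{g\to\cU}\lim_{f\to\mathcal V}F(gf)\qquad(F\in\ell_\infty(G)).
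\]
Then every non-empty closed subsemigroup of $\beta G$ contains an idempotent.

\section{Realising a commutant}\label{s:real}

\subsection{Scalar norms}

Put $\kappa=\mathfrak c^+$. Let $\St$ be the span of the functions $e_\alpha=\mathbf 1_{[0,\alpha)}$ on $\kappa$, where $\alpha<\kappa$, with the convention $f(\kappa)=0$. Set
\[
\var_nf=\sup_{t_0\le\dots\le t_n}\sum_{i=1}^n|f(t_i)-f(t_{i-1})|,\qquad
\omega_l(n)=n^{-1/2}\min(n/l,\,l/n)^{1/4}.
\]
Partition $\{2^{j^2}:j\in\N\}$ into infinite sets $L_1,L_2,\dots$, and define
\[
\|f\|_k=\sup\{\omega_l(n)\var_nf:\ l\in L_k,\ n\in\N\}\qquad(f\in\St).
\]
Note that $\|f\|_k\le\sup_nn^{-1/2}\var_nf<\infty$.

\begin{lemma}\label{l:scalar}
Let $k\in\N$.
\begin{enumerate}
\item If $\theta\colon\kappa\to\kappa+1$ is non-decreasing with supremum $\kappa$, then $C_\theta f=f\circ\theta$ defines a contraction on $(\St,\|\cdot\|_k)$.
\item $\|f\|_k\ge(\min L_k)^{-1/4}n^{-3/4}\var_nf$ for all $n$.
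\item If $f_1,\dots,f_m$ are supported in disjoint intervals, then $\|\sum f_i\|_k\le2m^{3/4}\max\|f_i\|_k$.
\item For each $\eps>0$ there is $g\in\St$ with $\|g\|_k\ge1$ and $\|g\|_{k'}\le\eps$ for all $k'\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definitions.

For (c), fix $t_0\le\dots\le t_n$. Let $n_i$ be the number of increments with an endpoint in the $i$-th interval. These increments are consecutive, and $\sum n_i\le2n$. Since $n^{1/4}\omega_l(n)$ is non-increasing,
\[
\omega_l(n)\sum_i\var_{n_i}f_i\le\sum_i(n_i/n)^{1/4}\|f_i\|_k\le2m^{3/4}\max\|f_i\|_k .
\]

For (d), take $l\in L_k$, and let $g$ be $l^{-1/2}$ times the indicator of $l$ separated intervals. Then $\omega_l(l)\var_lg=1$ and $\var_ng\le2l^{-1/2}\min(n,l)$. The function $\omega_{l'}(n)$ decreases in $n$ and $n\omega_{l'}(n)$ increases, so
\[
\sup_n\omega_{l'}(n)\var_ng\le2l^{1/2}\omega_{l'}(l)=2\min(l/l',\,l'/l)^{1/4}.
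\]
If $l$ is large, this is at most $\eps$ for every $l'\in\bigcup_{k'\ne k}L_{k'}$.
\end{proof}

\subsection{The space}

Fix $E$, a separable Banach space $W$ and a countable set $\D\subseteq\B(W)$. Let $\D'$ be the commutant of $\D$. Let $\D'_E$ be the algebra of operators on $E(W)$ which commute with the coordinatewise action of $\D$. Entries of elements of $\D'_E$ lie in $\D'$. After rescaling and adding $I$, write $\D=\{c_k:k\ge3\}$ with $c_3=I$ and $\|c_k\|\le1$. Define maps $W^2\to W$ by
\[
\Phi_1(x,y)=x,\qquad\Phi_2(x,y)=y,\qquad\Phi_k(x,y)=y-c_kx\quad(k\ge3).
\]

For each $k$ choose a norm $\|\cdot\|_k$ on $\St\otimes W$, lying between the injective and projective tensor norms determined by $(\St,\|\cdot\|_k)$, such that
\begin{equation}\label{e:adm}
\|C_\theta\otimes I\|\le1\quad\text{for all }\theta,\qquad\|I\otimes a\|\le\|a\|\quad\text{for all }a\in\D'.
\end{equation}
The injective and projective norms both qualify. If $E=\ell_\infty$, we require the injective norm. Let $X$ be the completion of $\St\otimes W^2$ under
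\[
\|y\|=\big\|(2^{-k}\|\Phi_ky\|_k)_{k\in\N}\big\|_E .
\]
The operators $C_\theta$ and $I\otimes a$, $a\in\D'$, act on $X$ with the bounds \eqref{e:adm}. Here and below $a$ acts on both components of $W^2$.

\begin{proposition}\label{p:real}
There are bounded unital homomorphisms $\B(X)\to\D'$ and $\B(E(X))\to\D'_E$, both written $T\mapsto\widehat T$, with the following properties.
\begin{enumerate}
\item If $a\in\D'_E$ and $T(f\otimes w)=f\otimes aw$ for all $f\in\St$ and $w\in E(W)^2$, then $\widehat T=a$. Likewise $\widehat{I\otimes a}=a$ for $a\in\D'$.
\item For each $T\in\B(X)$ there are contractions $U,V$ on $X$ with $UV=I$ and $UTV=I\otimes\widehat T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(Y,M)$ be $(X,W^2)$ or $(E(X),E(W)^2)$. In both cases $|M|\le\mathfrak c$, and
\begin{equation}\label{e:elem}
2^{-k}\|f\|_k\|\Phi_kw\|\le\|f\otimes w\|\le\sum_{k'}2^{-k'}\|f\|_{k'}\|\Phi_{k'}w\|\qquad(f\in\St,\ w\in M).
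\end{equation}
By Lemma~\ref{l:scalar}(b), the evaluations at points $\beta<\kappa$ extend to uniformly bounded operators $Y\to M$. They separate points. Indeed, the maps $y\mapsto\sum_i\mathbf 1_{[t_i,t_{i+1})}\otimes y(t_i)$, indexed by the finite sets $0=t_0<\dots<t_n$, have the form $C_\theta$ and converge strongly to the identity of $X$.

We therefore regard elements of $Y$ as functions $\kappa\to M$. Each of them vanishes eventually, and multiplication by $e_\gamma$ is a contraction. Fix $T\in\B(Y)$.

\emph{Step 1: for each $\beta$ there is $\gamma(\beta)$ such that $(Ty)(\beta)=0$ whenever $y$ vanishes on $[0,\gamma(\beta))$.}
Otherwise there are $\kappa$ vectors $y_\xi$, supported in successive intervals, with $(Ty_\xi)(\beta)\ne0$. If $E=\ell_\infty$, we normalise them. If $E\ne\ell_\infty$, density lets us take them of the form $(e_{\alpha'}-e_\alpha)\otimes w$.

Since $|M|<\kappa$, infinitely many $y_\xi$ give the same value $(Ty_\xi)(\beta)$ and, in the second case, have the same $w$. By Lemma~\ref{l:scalar}(c), a sum of $m$ of these has norm $O(m^{3/4})$. (In the first case we use that the tensor norm is injective, and in the second we use \eqref{e:elem}.) But the image of the sum has norm at least a constant times $m$, a contradiction.

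\emph{Step 2: definition of the homomorphism.}
By Step 1, $h_w(\beta)=T(e_\alpha\otimes w)(\beta)$ does not depend on $\alpha\ge\gamma(\beta)$. We claim that $h_w$ is eventually constant. Otherwise, by regularity of $\kappa$, it takes two distinct values cofinally often. For each $n$, some $T(e_\alpha\otimes w)$ then alternates $n$ times between these values. By Lemma~\ref{l:scalar}(b) its norm is at least a constant times $n^{1/4}$, although the vectors $e_\alpha\otimes w$ are bounded.

Write $\rho(T)w$ for the eventual value. Then $\rho\colon\B(Y)\to\B(M)$ is bounded, linear and unital. Choose $\gamma_0$ such that $h_w=\rho(T)w$ on $[\gamma_0,\kappa)$ for every $w\in M$.

Let $S\in\B(Y)$ and $w\in M$. If $\gamma\ge\gamma_0$ and $\alpha$ is large in terms of $\gamma$, then
\[
T(e_\alpha\otimes w)=y_0+e_\gamma\otimes\rho(T)w+y',
\]
where $y_0=(h_w-\rho(T)w)e_{\gamma_0}\in Y$ is fixed and $y'$ vanishes on $[0,\gamma)$. Choose successively $\beta$, $\gamma$ and $\alpha$ large, apply $S$, and evaluate at $\beta$. The first and third terms contribute zero, so $\rho(ST)=\rho(S)\rho(T)$.

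\emph{Step 3: compression.}
Put $\alpha_0=0$ and $\alpha_\xi=\sup_{\eta<\xi}\alpha_\eta$ at limit ordinals. Given $\alpha_\xi$, choose $\beta_\xi\ge\max(\alpha_\xi,\gamma_0)$ such that every $T(e_{\alpha_\xi}\otimes w)$, $w\in M$, vanishes on $[\beta_\xi,\kappa)$. Then choose $\alpha_{\xi+1}>\max(\beta_\xi,\gamma(\beta_\xi))$.

Let $U$ be composition with $\xi\mapsto\beta_\xi$. Let $V=C_\theta$, where $\theta=\xi$ on $[\alpha_\xi,\alpha_{\xi+1})$. Then $UV=I$ and $Ve_\xi=e_{\alpha_\xi}$. Moreover, $T(e_{\alpha_\xi}\otimes w)(\beta_\eta)$ equals $\rho(T)w$ if $\eta<\xi$, and equals $0$ otherwise. Hence
\begin{equation}\label{e:comp}
UTV(f\otimes w)=f\otimes\rho(T)w\qquad(f\in\St,\ w\in M).
\end{equation}

\emph{Step 4: commutation.}
Suppose that $\Phi_kw=0$, and take $g$ as in Lemma~\ref{l:scalar}(d). By \eqref{e:elem} and \eqref{e:comp},
\[
2^{-k}\|\Phi_k\rho(T)w\|\le\eps\|T\|\sup_{k'}\|\Phi_{k'}w\|.
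\]
As $\eps$ is arbitrary, $\rho(T)$ preserves $\ker\Phi_k$. The cases $k=1,2,3$ give $\rho(T)=\widehat T\oplus\widehat T$ for some operator $\widehat T$. The remaining cases show that $\widehat T$ commutes with every $c_k$. Now (a) is immediate, and (b) follows from \eqref{e:comp} by density.
\end{proof}

\begin{corollary}\label{c:upfp}
Suppose that $\D'$ contains contractions $u_m,v_m$ with $u_mv_m=I$ such that, for every $a\in\D'$, the sequence $(u_mav_m)$ converges in norm to a multiple of $I$. Then $X$ has the UPFP with every constant $C>2$.
\end{corollary}

\begin{proof}
Let $T\in\B(X)$ and suppose that $u_m\widehat Tv_m\to\lambda I$. Replacing $T$ by $I-T$ if necessary, we may assume that $|\lambda|\ge1/2$. For large $m$, the operator $I\otimes u_m\widehat Tv_m$ has an inverse of norm less than $C$. By Proposition~\ref{p:real}(b), it factors contractively through $T$.
\end{proof}

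\section{An algebra of infinite matrices}\label{s:alg}

\subsection{Words and rows}

Let $\Gamma$ be the set of finite sequences of non-negative integers, including the empty sequence. Write $\Gamma$ as the union of an increasing sequence of non-empty finite sets $\Gamma_i$, and put
\[
\Pi=\N\times\Gamma,\qquad O_i=\{1,\dots,i\}\times\Gamma_i .
\]
Our letters are $u_m,v_m$ for $m\ge0$, together with the \emph{queries} $r_{i,o}$ and $s_{i,o}$ for $i\in\N$ and $o\in O_i$. We call $i$ the \emph{index} of such a query. The \emph{degree} of a word is its number of queries. Consider the monoid with zero defined by these relations:
\begin{enumerate}[label=(R\arabic*)]
\item $u_mv_m=1$, and $u_mv_n=0$ for $m\ne n$;
\item $qv_m=0$ for every query $q$ and every $m$;
\item a word is $0$ if its degree exceeds the index of one of its queries.
\end{enumerate}
The reductions in (R1) and (R2) do not overlap, and cancelling $u_mv_m$ leaves the queries unchanged. So each non-zero element has a unique reduced form, consisting of letters $v_m$ followed by letters of the other kinds. For $\gamma=(m_1,\dots,m_k)\in\Gamma$ put $u_\gamma=u_{m_k}\cdots u_{m_1}$.

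A \emph{strategy} $\sigma$ assigns an element $\sigma(w,q,i)\in O_i$ to each reduced word $w$, each $q\in\{r,s\}$ and each $i\in\N$. A reduced word \emph{follows} $\sigma$ if $o=\sigma(w,q,i)$ whenever it begins with $wq_{i,o}$. Every reduced word follows some strategy. Put $\wt(r)=2$ and $\wt(s)=6$, and let $\wt(w)$ be the product of the weights of the queries in $w$.

A \emph{row} is a sequence $a=(a_j)_{j\in\N}$ of formal series $a_j=\sum_wa_j(w)w$, taken over reduced words, such that
\[
\|a\|=\sup_\sigma\sum_j\ \sum_{w\text{ follows }\sigma}\wt(w)|a_j(w)|<\infty .
\]
Let $\cE$ be the Banach space of rows. The \emph{coefficient topology} is that of convergence of each coefficient $a_j(w)$. A row is \emph{finite} if it has only finitely many non-zero coefficients. A \emph{matrix} over a space of rows is a bounded sequence of its elements, with the supremum norm. A single series is identified with a row supported in the first column.

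Let $a^0$ be the part of $a$ of degree zero. For $w$ of degree zero, let $a^{w,q,i,o}$ be the row whose coefficients at $w'$ are the coefficients of $a$ at $wq_{i,o}w'$. Strategies may be chosen independently after different first queries, so
\begin{equation}\label{e:rec}
\|a\|=\|a^0\|+\sum_{w,q,i}\wt(q)\max_{o\in O_i}\|a^{w,q,i,o}\|.
\end{equation}

\begin{lemma}\label{l:rows}
\begin{enumerate}
\item If $a$ is a row and $b=(b_j)$ is a matrix, then $ab=\sum_ja_jb_j$ is a row with $\|ab\|\le\|a\|\|b\|$. The resulting product is associative.
\item The finite rows are dense, and the unit ball of $\cE$ is compact in the coefficient topology.
\item If $t$ is a finite series and $b$ is a finite row, then $a\mapsto ta$ and $a\mapsto a_1b$ are continuous in the coefficient topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $w_1w_2\ne0$ follows $\sigma$. Then $w_1$ follows $\sigma$, and $w_2$ follows the strategy $(w,q,i)\mapsto\sigma(w_1w,q,i)$, defined arbitrarily when $w_1w=0$. Also $\wt(w_1w_2)=\wt(w_1)\wt(w_2)$. Summing first over $w_2$ gives the estimate. It also gives absolute convergence of each coefficient sum, and hence associativity.

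(b) The norm of $a^0$ is an $\ell_1$-norm, and the sets $O_i$ are finite. So \eqref{e:rec} and induction on $d$ show that rows of degree at most $d$ are limits of finite rows. By (R3), the row $a^{w,q,i,o}$ has degree less than $i$. One more application of \eqref{e:rec} therefore proves density. Compactness follows from Tychonoff's theorem and Fatou's lemma.

(c) For fixed reduced words $w_1$ and $w$, only finitely many reduced words $w_2$ satisfy $w_1w_2=w$ or $w_2w_1=w$.
\end{proof}

\subsection{An ideal with a larger norm}

Let $\cF\subseteq\cE$ consist of the rows that involve no letter $s_{i,o}$. Define a substitution $\phi$ which fixes all other letters and sends
\[
s_{i,o'}\longmapsto r_{i,o'}-r^{(2)}_{i,o'},\qquad\text{where}\quad r^{(2)}_{i,o'}=\sum_{\substack{o=(j,\gamma)\in O_i\\ o'\in O_j}}r_{i,o}\,u_\gamma\,r_{j,o'} .
\]
It respects (R1)--(R3). Each strategy is followed by at most one word of degree one, and at most one of degree two, in the family $(\phi(s_{i,o'}))_{o'\in O_i}$. So this family, viewed as a row, has norm at most $2+4=6$.

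By \eqref{e:rec}, Lemma~\ref{l:rows} and induction on the degree, $\phi$ extends to a multiplicative contraction $\cE\to\cF$. A given word occurs in $\phi(w)$ for only finitely many $w$. Hence $\phi$ is continuous in the coefficient topology.

Let $\cJ'\subseteq\cE$ consist of the rows all of whose words contain a letter $s_{i,o}$. Put $\cJ=\phi(\cJ')$, \emph{with the quotient norm}. Finite rows are dense in $\cJ$, and its unit ball is compact in the coefficient topology.

Every matrix over $\cJ$ lifts, row by row, to a matrix over $\cJ'$. Consequently, if one of $a$ and $b$ in Lemma~\ref{l:rows}(a) is over $\cJ$ and the other is over $\cF$, then $ab\in\cJ$. The same estimate holds, with the $\cJ$-norm on that factor and on the product.

\subsection{The algebra}

Let $\cC\subseteq\cF$ consist of the rows that involve only the letters $u_m,v_m$ with $m\ge1$; the empty word is allowed. Let $\cL\subseteq\cF$ consist of the rows all of whose words contain $u_0$ or a query. Inspection of reduced words gives
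\[
\cC\cap\cL=0,\qquad\cC\cC\subseteq\cC,\qquad\cF\cL\subseteq\cL,\qquad\cL\cC\subseteq\cL,\qquad\cJ\subseteq\cL,
\]
where each product is that of a row with a matrix. Define
\[
\cR=\left\{\begin{pmatrix}a+b&c\\ d&a+e\end{pmatrix}:\ a\in\cC,\ \ b,c,e\in\cL,\ \ d\in\cJ\right\},
\]
with norm $\|a\|+\|b\|+\|c\|+\|d\|_{\cJ}+\|e\|$.

We view elements of $\cR$ as rows whose entries are $2\times2$ arrays. Let $\cA$ be the space of these entries, and put $\cB=\ell_\infty(\cR)$. By the preceding inclusions, row-by-matrix multiplication is a bounded map $\cR\times\cB\to\cR$. Thus $\cA$ and $\cB$ are complete unital algebras with continuous multiplication. Lemma~\ref{l:rows}(b) and (c) hold for $\cR$ too. In particular, $\cR$ is separable, and each row is the norm limit of its truncations to finitely many columns.

For $m\ge1$ we identify $u_m$ and $v_m$ with the corresponding diagonal arrays in $\cA$. They multiply contractively on both sides.

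\begin{lemma}\label{l:kill}
For each $x\in\cA$, the sequence $(u_mxv_m)$ converges in $\cA$ to a scalar.
\end{lemma}

\begin{proof}
By density we may assume that $x$ is finite. A reduced word which does not consist only of letters $v_n$ ends in some $u_n$ or in a query. It is therefore annihilated on the right by $v_m$ for large $m$. This covers all words that occur in $\cL$. A non-empty word in the letters $v_n$ is annihilated on the left by $u_m$ for large $m$. Only the empty word in the $\cC$-component survives.
\end{proof}

Finally, let $\tau_n$ delete all words containing a query of index greater than $n$. This map is multiplicative and commutes with $\phi$. It therefore defines a multiplicative contractive projection on $\cR$.

\section{An idempotent which does not factor the identity}\label{s:idem}

Define a lower triangular matrix over $\cF$ by
\[
R_{ij}=\sum_{\gamma\in\Gamma_i}r_{i,(j,\gamma)}\,u_\gamma\qquad(j\le i).
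\]
Define $S$ over $\cJ'$ in the same way, with $s$ in place of $r$. Their rows have norms $2$ and $6$ respectively, and $\phi(S)=R-R^2$. Hence
\[
Q=\begin{pmatrix}R&u_0I\\ v_0(R-R^2)&v_0(I-R)u_0\end{pmatrix}
=\begin{pmatrix}I\\ v_0(I-R)\end{pmatrix}\begin{pmatrix}R&u_0I\end{pmatrix}
\]
belongs to $\cB$. The product of the two factors in the opposite order is $I$, so $Q^2=Q$. As a matrix over $\cA$, it is lower triangular and has finite rows.

\begin{proposition}\label{p:Q}
There are no $x,y\in\cB$ with $xQy=I$ or $x(I-Q)y=I$.
\end{proposition}

The assertion for $Q$ is immediate, since taking the $\cC$-component is a unital homomorphism which annihilates $Q$. For $I-Q$ we construct a module on which $R$ acts as the identity and matrices over $\cJ$ act as zero.

\subsection{Oracles}

An \emph{oracle} is a partial map $f\colon\Pi\to\Pi$ such that $f(i,\eta)\in O_i$ whenever it is defined. The oracles form a semigroup $G$ under composition. Let $G_n$ be the set of oracles that are undefined at every $(i,\eta)$ with $i<n$. For $y\in\ell_\infty(\Pi)$, let $y\circ f$ be zero where $f$ is undefined. Put
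\[
|y|_{\rm e}=\limsup_{i\to\infty}\sup_\eta|y(i,\eta)|,\qquad G(y,\eps)=\{f\in G:|y\circ f-y|_{\rm e}\le\eps\}.
\]

\begin{lemma}\label{l:ultra}
There is an idempotent ultrafilter $\cU$ on $G$ which contains every $G_n$ and every $G(y,\eps)$, $\eps>0$.
\end{lemma}

\begin{proof}
Given $y_1,\dots,y_k$ and $\eps>0$, choose a finite set $F\subseteq\Pi$ whose image under $(y_1,\dots,y_k)$ is $\eps$-dense in the range of this map. For all large $i$ we have $F\subseteq O_i$. For such $i$, choose $f(i,\eta)\in F$ at which all the $y_l$ are within $\eps$ of their values at $(i,\eta)$. Leave $f$ undefined for the other $i$. This shows that the listed sets have the finite intersection property.

The ultrafilters containing them form a non-empty closed set. It is a subsemigroup, because $g\in G(y,\eps/2)$ and $f\in G(y\circ g,\eps/2)\cap G_n$ imply $g\circ f\in G(y,\eps)\cap G_n$. Apply the Ellis--Numakura lemma.
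\end{proof}

We interpret the letters as operators on $\ell_\infty(\Gamma)$. Put $(u_mz)(\eta)=z(m\eta)$ and $(v_mz)(m\eta)=z(\eta)$, with $v_mz=0$ at sequences that do not begin with $m$. Given an oracle $f$, interpret both $r_{i,o}$ and $s_{i,o}$ as
\[
z\longmapsto z(\emptyset)\,\mathbf 1_{\{\eta\,:\,f(i,\eta)=o\}} .
\]
For a word $w$ of degree $d$, let $w[f_1,\dots,f_d]$ be the product of these operators, with $f_k$ used for the $k$-th query from the left. Relations (R1) and (R2) are respected. So is (R3) for words of degree $n$, provided that all the oracles lie in $G_n$. Direct substitution gives
\begin{equation}\label{e:merge}
\sum_{\substack{o=(j,\gamma)\in O_i\\ o'\in O_j}}r_{i,o}[f]\,u_\gamma\,r_{j,o'}[g]=r_{i,o'}[g\circ f].
\end{equation}

Fix $\eta\in\Gamma$ and $f_1,\dots,f_d$. Each functional $z\mapsto(w[f_1,\dots,f_d]z)(\eta)$ is either zero or a point evaluation. The words for which it is non-zero follow a common strategy: if a prefix $w'$ of degree $k-1$ gives evaluation at $\eta'$, put $\sigma(w',q,i)=f_k(i,\eta')$ when this is defined.

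Let $V$ be a matrix over $\cE$, and let $\pi\in\{r,s\}^d$. Interpret those words of $V$ whose queries have the successive types $\pi$. By the last paragraph, this gives an operator $V_\pi[f_1,\dots,f_d]$ on $\ell_\infty(\Pi)=\ell_\infty(\ell_\infty(\Gamma))$ with
\begin{equation}\label{e:bound}
\|V_\pi[f_1,\dots,f_d]\|\le\|V\|/\wt(\pi).
\end{equation}
For matrices over $\cF$ we write $V_d$ for $V_{(r,\dots,r)}$. If $U,V$ are over $\cF$ and $f_1,\dots,f_n\in G_n$, then
\begin{equation}\label{e:mult}
(UV)_n[f_1,\dots,f_n]=\sum_{d=0}^nU_d[f_1,\dots,f_d]\,V_{n-d}[f_{d+1},\dots,f_n].
\end{equation}

\subsection{The module}

For $\psi\in\ell_\infty(\Pi)^*$ and a matrix $V$ over $\cF$, define
\[
(\psi\cdot V)(y)=\sum_{d=0}^\infty\ \lim_{f_d\to\cU}\cdots\lim_{f_1\to\cU}\psi\big(V_d[f_1,\dots,f_d]\,y\big).
\]
By \eqref{e:bound} the series converges geometrically, and $\|\psi\cdot V\|\le2\|\psi\|\|V\|$. Clearly $\psi\cdot I=\psi$. The order of the limits and \eqref{e:mult} give $(\psi\cdot U)\cdot V=\psi\cdot(UV)$.

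\begin{lemma}\label{l:J}
If $V$ is a matrix over $\cJ$, then $\psi\cdot V=0$ for all $\psi$.
\end{lemma}

\begin{proof}
Write $V=\phi(V')$, where $V'$ is a matrix over $\cJ'$. For a pattern $\pi$ of length $d$, let $\pi^s$ be the set of positions at which $s$ occurs, and put
\[
c_\pi=\lim_{f_d\to\cU}\cdots\lim_{f_1\to\cU}\psi\big(V'_\pi[f_1,\dots,f_d]y\big).
\]
Then $c_\pi=0$ if $\pi^s$ is empty. Expand $\phi$, and let $D\subseteq\pi^s$ record the positions at which $r^{(2)}$ is chosen. For $f_1,\dots,f_n\in G_n$, identity \eqref{e:merge} gives
\[
V_n[f_1,\dots,f_n]=\sum_{|\pi|+|D|=n}(-1)^{|D|}\,V'_\pi[\mathbf f^D].
\]
Here $\mathbf f^D$ is obtained by reading $f_1,\dots,f_n$ from the left and merging two consecutive oracles $f,g$ into $g\circ f$ at each position in $D$.

Since $\cU$ is idempotent, the iterated limit of $\psi(V'_\pi[\mathbf f^D]y)$ equals $c_\pi$ for every $D$. Moreover,
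\[
\sum_\pi\frac{2^{|\pi^s|}}{\wt(\pi)}=\sum_{d\ge0}\Big(\frac12+\frac26\Big)^d<\infty .
\]
By \eqref{e:bound} we may therefore rearrange the sum, and
\[
(\psi\cdot V)(y)=\sum_\pi c_\pi\sum_{D\subseteq\pi^s}(-1)^{|D|}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
Let $\cN$ be the norm closure of the functionals on $\ell_\infty(\Pi)$ which depend on only finitely many slices $\{i\}\times\Gamma$. It is a proper subspace. It is also a submodule, because any finitely many rows of a matrix can be approximated by finite rows. Put $\mathcal Z=\ell_\infty(\Pi)^*/\cN\ne0$.

Every functional $\psi$ splits as $\psi_1+\psi_2$, where $\psi_1=\sum_i\psi J_iP_i\in\cN$ and $|\psi_2(y)|\le\|\psi_2\|\,|y|_{\rm e}$. Since $R_1[f]y=y\circ f$, Lemma~\ref{l:ultra} gives $\psi_2\cdot R=\psi_2$. Thus $R$ acts as the identity on $\mathcal Z$.

Let $x\in\cB$ act on $\mathcal Z$ through its upper left block $x^{11}$. We have $(xy)^{11}=x^{11}y^{11}+x^{12}y^{21}$, and $y^{21}$ is a matrix over $\cJ$. By Lemma~\ref{l:J}, this makes $\mathcal Z$ a unital right $\cB$-module. The element $I-Q$ acts as $I-R$, that is, as zero. Hence $x(I-Q)y\ne I$ for all $x,y\in\cB$.
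\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We now choose $W$ and $\D$ so that Proposition~\ref{p:real} gives a unital homomorphism, or anti-homomorphism, from $\B(E(X))$ to $\cB$ which sends some projection to $Q$. Proposition~\ref{p:Q} then shows that $E(X)$ is not primary. Write $\mathbf e_j\in\cR$ for the row with $1$ in column $j$ and zeros elsewhere.

\subsection{The $\ell_\infty$ and $c_0$ cases}

Put $\cR_n=\tau_n\cR$ and $W=(\bigoplus_n\cR_n)_{c_0}$. An element $x\in\cA$ acts on $W$ by $(w_n)\mapsto(\tau_n(x)w_n)$. Let $\D$ consist of the following maps, each extended by zero on the other summands:
\begin{itemize}
\item the maps $\tau_m\colon\cR_n\to\cR_m$ for $m\le n$, which include the coordinate projections;
\item the maps $a\mapsto a_1b$ on $\cR_n$, for $b$ in a countable dense subset of $\cR_n$.
\end{itemize}
They all commute with the action of $\cA$. We use the injective tensor norms.

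\begin{lemma}\label{l:comm}
Let $E=c_0$ or $E=\ell_\infty$. Every $T\in\D'_E$ is the action on $E(W)$ of a unique matrix in $\cB$. In particular, $\D'$ is the image of $\cA$.
\end{lemma}

\begin{proof}
The operator $T$ acts on each $E(\cR_n)$ separately, say as $T^n$. An entry $t$ of $T^n$ commutes with all the maps $a\mapsto a_1b$, so $tb=(t\mathbf e_1)_1b$. Thus $T^n_{ij}$ is left multiplication by some $x^n_{ij}\in\tau_n\cA$, and $\tau_mx^n_{ij}=x^m_{ij}$ for $m\le n$.

Applying $T^n$ to $(\mathbf e_1,\dots,\mathbf e_N,0,\dots)$ shows that the row $(x^n_{i1},\dots,x^n_{iN},0,\dots)$ has norm at most $\|T\|$. Let $n,N\to\infty$ and use compactness of the unit ball of $\cR$. This gives a unique $x\in\cB$ with $\tau_nx_{ij}=x^n_{ij}$ for all $n,i,j$. It completes the proof when $E=c_0$.

When $E=\ell_\infty$, we must also show that $(T^mP_{>n}y)_i\to0$ as $n\to\infty$, for each $y\in\ell_\infty(\cR_m)$ and each $i$. Define $\tilde y$ to have $\cR_n$-component $P_{>n}y$ for $n\ge m$, and zero components for $n<m$. Each $\tilde y_j$ has only finitely many non-zero components, so $\tilde y\in\ell_\infty(W)$. Since $(T\tilde y)_i\in W$, we get $(T^nP_{>n}y)_i\to0$. Now apply $\tau_m$.
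\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} for $c_0$ and $\ell_\infty$]
The space $X$ has the UPFP with every constant $C>2$, by Lemmas~\ref{l:kill} and~\ref{l:comm} and Corollary~\ref{c:upfp}. Proposition~\ref{p:real} and Lemma~\ref{l:comm} give a unital homomorphism $\B(E(X))\to\cB$. It remains to lift $Q$.

Define $(\widetilde Qy)_i=\sum_{j\le i}(I\otimes Q_{ij})y_j$. The injective norm is $\|y\|_k=\sup_\mu\|(\mu\otimes I)y\|$, where $\mu$ ranges over the dual unit ball of $(\St,\|\cdot\|_k)$. Since $Q$ is bounded on $\ell_\infty(W)$, it follows that $\widetilde Q$ is a projection on $\ell_\infty(X)$.

If $i>j$, every word in $Q_{ij}$ contains a query of index $i$. Hence $Q_{ij}$ annihilates $\cR_n$ for $n<i$. For fixed $j$, it follows that $Q_{ij}\to0$ strongly on $W$, and so on $X$, as $i\to\infty$. Thus $\widetilde Q$ also preserves $c_0(X)$. In both cases its image in $\cB$ is $Q$, by Proposition~\ref{p:real}(a).
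\end{proof}

\subsection{The $\ell_1$ case}

\begin{proof}[Proof of Theorem~\ref{main1} for $\ell_1$]
By the Dixmier--Ng theorem, $\cR=W^*$ for a space $W$ whose weak$^*$ topology agrees with the coefficient topology on bounded sets. The space $W$ is separable because $\cR$ is. By Lemma~\ref{l:rows}(c), left multiplication by a finite element of $\cA$ is an adjoint operator. So is $a\mapsto a_1b$ for each finite row $b$. Let $\D$ consist of the preadjoints of the latter maps, with $b$ in a countable dense set of finite rows. We use the projective tensor norms.

Let $T\in\D'_{\ell_1}$. As in Lemma~\ref{l:comm}, the entries of $T^*\in\B(\ell_\infty(\cR))$ are left multiplications by the entries of a matrix $x\in\cB$. Since $T^*$ is weak$^*$ continuous, it is left multiplication by $x$. We obtain a unital anti-homomorphism $\B(\ell_1(X))\to\cB$.

Likewise, the adjoint of each element of $\D'$ is left multiplication by an element of $\cA$. Lemma~\ref{l:kill} and Corollary~\ref{c:upfp}, applied to the preadjoints of $v_m$ and $u_m$, give the UPFP of $X$ with every constant $C>2$.

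The rows of $Q$ are finite. So left multiplication by $Q$ is the adjoint of a projection $Q_*\in\D'_{\ell_1}$, and $\sum_j\|(Q_*)_{ji}w\|\le\|Q_*\|\|w\|$ for all $i$ and $w\in W$. This inequality passes to projective tensor norms, and then to $X$ by summing over $k$. The matrix $(I\otimes(Q_*)_{ji})$ therefore defines a projection on $\ell_1(X)$ whose image in $\cB$ is $Q$.
\end{proof}

\section{The $\ell_p$-sums for $1<p<\infty$}\label{s:p}

Fix $1<p<\infty$ and take $E=\ell_p$. Let $H=(\bigoplus_nH_n)_{\ell_p}$, where each $H_n$ is $\ell_p$. Choose unit vectors $h_n\in H_n$, and let $F_m$ be the projection onto $H_1\oplus\dots\oplus H_m$.

In this section $v_m$ denotes an isometry of $H$ which maps $F_{m+1}H$ onto $H_{m+1}$ and fixes the later summands pointwise. We put $u_m=v_m^{-1}(I-F_m)$. Then $u_mv_m=I$ and $v_mu_m=I-F_m$, and $u_m\to0$ strongly.

Let $A_0$ be the closed unital algebra generated by these operators. Each generator acts as the identity on all late summands. Hence $A_0$ has a character $\chi$ with
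\begin{equation}\label{e:chi}
\|(a-\chi(a)I)(I-F_m)\|\to0\qquad(a\in A_0).
\end{equation}
In particular, $u_mav_m\to\chi(a)I$ in norm. We regard $\K$ as an $A_0$-module through $\chi$.

\subsection{The uniform property}

The obstruction in part (a) is a matrix of square zero. A square-zero obstruction to the UPFP was used earlier for Read's space in \cite{AHK}.

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Let $Z=(\bigoplus_j\ell_p^j)_{c_0}$, with coordinate functionals $\varphi_{j,i}$ for $i\le j$. Let $A_0$ act on $Z$ through $\chi$. Put $W=A_0\oplus\K\oplus H\oplus Z$, with the maximum norm. Let $\D$ consist of the following maps, extended by zero on the other summands:
\begin{itemize}
\item the projections onto $A_0$ and onto $\K$;
\item right multiplications on $A_0$ by a dense sequence;
\item the map $\chi\colon A_0\to\K$, and the maps $a\mapsto ah$ from $A_0$ to $H$ for $h$ in a dense sequence;
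\item the maps $\varphi_{j,i}\colon Z\to\K$.
\end{itemize}
An element of $\D'$ acts on $A_0$ as left multiplication by some $a$. It then acts as $a$ on $\K$ and on $H$, and it maps $z\in Z$ into $\chi(a)z+H$. It follows that
\[
\D'=\{a+n:\ a\in A_0,\ n\in\B(Z,H)\}.
\]

For $y\in\St\otimes W$, let $\|y\|_k$ be the maximum of the injective norm and
\[
\sup_j\Big(\sum_{i\le j}\|\varphi_{j,i}y\|_k^p\Big)^{1/p}.
\]
These norms meet the requirements of Section~\ref{s:real}, since $\varphi_{j,i}(a+n)=\chi(a)\varphi_{j,i}$. Every $n\colon Z\to H$ is compact, because $H$ contains no copy of $c_0$. So $u_mnv_m=u_mn\to0$ in norm, and $X$ has the UPFP by Corollary~\ref{c:upfp}.

Define $R\in\D'_{\ell_p}$ by $(Rw)_i=\sum_{j\ge i}\varphi_{j,i}(w_j)h_j$. For finitely many $y_j\in\St\otimes W$ we have
\[
\sum_i\|(Ry)_i\|_k^p\le\sum_j\sum_{i\le j}\|\varphi_{j,i}y_j\|_k^p\le\sum_j\|y_j\|_k^p .
\]
So $R$ lifts to an operator $\widetilde R$ on $\ell_p(X)$.

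Suppose that $\ell_p(X)$ has the UPFP, and apply it to $I+t\widetilde R$ for $t>0$. The identity cannot factor through $R$ in $\D'_{\ell_p}$, since $R$ vanishes on the invariant subspace $\ell_p(\K)$. Hence there are $U,V\in\D'_{\ell_p}$ with
\[
U(I+tR)V=I,\qquad\|U\|,\|V\|\le M,
\]
where $M$ does not depend on $t$. In particular, $\|URV\|\le(1+M^2)/t$. We show that $\|URV\|\ge1/(4M^2)$, which is a contradiction for large $t$.

Let $\mu$ and $\nu$ be the scalar matrices by which $U$ and $V$ act on $\ell_p(\K)$. Then $\mu\nu=I$. Choose a unit vector $x\in\ell_p^N$ with $|\sum_{i\le N}\mu_{1i}x_i|>1/(2M)$. By \eqref{e:chi} there is $m\ge N$ such that
\[
\Big\|\sum_{i\le N}x_iU_{1i}g\Big\|\ge\frac{\|g\|}{2M}\qquad(g\in(I-F_m)H).
\]
The columns of $\nu$ have norm at least $1/M$, and they are weakly null because $p>1$. So there are $k$ and $m'$ for which $g=\sum_{m<j\le m'}\nu_{jk}h_j$ has norm at least $1/(2M)$.

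Let $z\in Z$ be the unit vector whose $j$-th block is $x$, padded with zeros, for $m<j\le m'$, and whose other blocks vanish. Since $V_{jk}z\in\nu_{jk}z+H$, we have $RVJ_kz=(x_1g,\dots,x_Ng,0,\dots)$. Therefore $\|P_1URVJ_kz\|\ge1/(4M^2)$.
\end{proof}

\subsection{The non-uniform property}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Let $D$ be the closed operator on $H$ which multiplies $H_n$ by $n$. Let $H^1\subseteq H$ be its domain, with norm $\|Dh\|$. If $a$ is a polynomial in the $u_m$ and $v_m$, then $Da-aD$ is bounded. Let $A_1$ be the closure in $\B(H\oplus H)$ of the algebra of all
\[
\begin{pmatrix}a&0\\ Da-aD&a\end{pmatrix}.
\]
This algebra acts on $H$ and on $\K$ through its diagonal entry. It acts compatibly on $H^1$, because it preserves the graph of $D$.

Put $W=A_1\oplus\K\oplus H\oplus H^1$. Let $\D$ consist of the projection onto $A_1$, right multiplications on $A_1$ by a dense sequence, and the maps $x\mapsto xw$ for $w$ in dense sequences of the other three summands. As before, $\D'=A_1$. We use the injective tensor norms.

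If $x\in A_1$ has diagonal entry $a$ and lower entry $\delta$, then $x^n$ has diagonal entry $a^n$ and a lower entry of norm at most $n\|a\|^{n-1}\|\delta\|$. So $1-x$ is invertible in $A_1$ whenever $\|a\|<1$. By \eqref{e:chi}, if $\chi(x)\ne0$, then $u_mxv_m$ is invertible for large $m$. Proposition~\ref{p:real}(b) now shows that $X$ has the PFP.

The projections $F_n$ commute with $D$, so they are bounded in $A_1$. They satisfy $\chi(F_n)=0$ and
\begin{equation}\label{e:tail}
\|(I-F_n)h\|_H\le\|h\|_{H^1}/n .
\end{equation}
The identity of $A_1$ does not factor through $F_n$. If $x(I-F_n)y=I$, then applying \eqref{e:tail} to $yh_1$ shows that $\|x\|\|y\|$ is at least a constant times $n$. Hence $X$ fails the UPFP.

The projection $F=\diag(F_n)$ lifts to $\ell_p(X)$. It vanishes on $\ell_p(\K)$, so the identity does not factor through it. Suppose that $U(I-F)V=I$ with $U,V\in\D'_{\ell_p}$ of norm at most $M$. The vector $VJ_kh_1$ has norm at most $M$ in $\ell_p(H^1)$. Split it after the $N$-th coordinate and use \eqref{e:tail} on the tail. This gives
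\[
1=\|P_kU(I-F)VJ_kh_1\|_H\le\frac{M^2}N+M\sum_{n\le N}\|U_{kn}\|_{\B(H)} .
\]
For fixed $n$ we have $\|U_{kn}\|\to0$ as $k\to\infty$, since $UJ_n1\in\ell_p(A_1)$. Taking $N>M^2$ and then $k$ large gives a contradiction. So $\ell_p(X)$ is not primary.
\end{proof}

\section{Sums of a prime space}\label{s:GM}

Let $X$ be the shift space of \cite[Section 4.2]{GM}. We use the following facts from \cite[Theorem 5, Lemma 11, Corollary 12 and Theorem 13]{GM} and the construction there.
\begin{itemize}
\item The space $X$ is reflexive and prime.
\item It has a basis in which successive vectors satisfy $\|\sum_{i=1}^nx_i\|\ge\sum_{i=1}^n\|x_i\|/\log_2(n+1)$.
\item The right shift $S$ is an isometry, and there is a bounded unital homomorphism from $\B(X)$ onto the convolution algebra $\ell_1(\mathbb Z)$ which sends $S$ to $\delta_1$.
\end{itemize}
In particular, $\B(X)$ has characters $\chi_\pm$ with $\chi_\pm(S)=\pm1$. Let $E$ be $c_0$ or $\ell_p$ with $1\le p<\infty$.

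\begin{lemma}\label{l:GM}
If all entries of $T\in\B(E(X))$ lie in the kernel of a character $\chi$ of $\B(X)$, then $I_X$ does not factor through $T$.
\end{lemma}

\begin{proof}
Suppose first that $E=\ell_1$. Then every $V\colon X\to\ell_1(X)$ satisfies $\|P_{>n}V\|\to0$. Otherwise, norming disjoint blocks of coordinates would give a non-compact operator from the reflexive space $X$ to $\ell_1$.

In the other cases, every $U\colon E(X)\to X$ satisfies $\|UP_{>n}\|\to0$. Otherwise, $U$ would map a normalised disjointly supported sequence to a seminormalised weakly null sequence. A subsequence of the latter would be equivalent to a block sequence and dominated by the unit vector basis of $E$. This contradicts the lower estimate in $X$.

Apply the first observation to $V$ and to the operators $TJ_j$, or the second to $U$ and to the operators $P_iT$. In either case $UTV$ is an iterated norm limit of finite sums of the operators $UJ_iT_{ij}P_jV$. Hence $\chi(UTV)=0$.
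\end{proof}

We next build projections from approximate identities, as in Kasparov's stabilisation theorem \cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix a sign and $\delta>0$, and put $w=(I\pm S)/2$. The binomial expansion shows that $\|w^k(I-w)\|\to0$. So we can choose $1=k_1<k_2<\cdots$ such that the operators $t_n=I-w^{k_n}$ satisfy $\|t_mt_n-t_m\|\le\delta$ for $m<n$. They all lie in $\ker\chi_\pm$. Put $t_n=0$ for $n\le0$, and set
\[
d_i=t_i-t_{i-1},\qquad c_j=t_{j+1}-t_{j-2},\qquad
B_{ij}=\begin{cases}d_ic_j,&|i-j|\le2,\\0,&|i-j|>2.\end{cases}
\]
This defines an operator $B$ on $E(X)$ with $\|B\|\le20$.

Modulo the relations $t_mt_n=t_m$ for $m<n$, we have $c_kd_k=d_k$, and $d_ic_j=0$ whenever $|i-j|>2$. Modulo these relations, for large $K$,
\[
(B^2)_{ij}=d_i\Big(\sum_{k\le K}c_kd_k\Big)c_j=d_it_Kc_j=B_{ij}.
\]
Each entry of the banded matrix $B^2-B$ is a sum of boundedly many monomials of degree at most four. At most three applications of the relations reduce each monomial to a power of its factor of least index, and these powers cancel. Hence $\|B^2-B\|=O(\delta)$.

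For small $\delta$, it follows that
\[
Q_\pm=\tfrac12I+\big(B-\tfrac12I\big)\big(I+4(B^2-B)\big)^{-1/2}
\]
is a projection with $\|Q_\pm-B\|=O(\delta)$. It is a limit of polynomials in $B$ without constant term, so its entries lie in $\ker\chi_\pm$.

Now $B_{11}=t_1t_2$ is within $\delta$ of $t_1=(I\mp S)/2$. So $(Q_+)_{11}+(Q_-)_{11}$ is invertible when $\delta$ is small. Writing $Z_\pm$ for the range of $Q_\pm$, we conclude that $X$ is isomorphic to a complemented subspace of $Z_+\oplus Z_-$.

Thus each of $E(X)$ and $E(Z_+)\oplus E(Z_-)$ is isomorphic to a complemented subspace of the other. Both are isomorphic to their squares, so Pe{\l}czy\'nski's decomposition method gives
\[
E(X)\simeq E(Z_+)\oplus E(Z_-).
\]
Finally, $E(Z_\pm)$ is the range of a projection on $E(E(X))\cong E(X)$ whose entries lie in $\ker\chi_\pm$. By Lemma~\ref{l:GM}, it contains no complemented copy of $X$. So neither summand is isomorphic to $E(X)$.
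\end{proof}

\section{Final discussion and open questions}\label{s:final}

Theorems~\ref{main1} and~\ref{main2} show that, for every $E$, neither the UPFP nor the PFP passes to $E$-sums without further assumptions. Two refinements are not settled here.

For $1<p<\infty$, our space with the UPFP is shown only to lose the uniform property, while our non-primary $\ell_p$-sums come from spaces without the UPFP. Section~\ref{s:idem} depends on the supremum norm, both to lift matrices row by row and to choose the oracles.

\begin{question}
Let $1<p<\infty$. Is there a Banach space $X$ with the UPFP such that $\ell_p(X)$ is not primary?
\end{question}

The algebras $\cA$, $A_0$ and $A_1$ are separable. Non-separability of $X$ enters only through Proposition~\ref{p:real}.

\begin{question}
Can the spaces in Theorem~\ref{main1} be chosen separable?
\end{question}

\begin{thebibliography}{99}
\bibitem{A} A. Acuaviva, \emph{Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces}, arXiv:2606.26417.
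\bibitem{AHK} A. Acuaviva, B. Horv\'ath and T. Kania, \emph{Pure infiniteness and primary factorisation}, arXiv:2607.01467.
\bibitem{AK} A. Acuaviva and T. Kania, \emph{Primariness and the primary factorisation property}, arXiv:2605.21711.
\bibitem{Br} S. Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra 6 (1967), 100--114.
\bibitem{DLR} H. G. Dales, N. J. Laustsen and C. J. Read, \emph{A properly infinite Banach $*$-algebra with a non-zero, bounded trace}, Studia Math. 155 (2003), 107--129.
\bibitem{Ed} G. A. Edgar, \emph{A long James space}, Measure Theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980, 31--37.
\bibitem{GM} W. T. Gowers and B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. 307 (1997), 543--568; arXiv:math/9407209.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, de Gruyter, 1998.
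\bibitem{HK} B. Horv\'ath and T. Kania, \emph{Surjective homomorphisms from algebras of operators on long sequence spaces are automatically injective}, arXiv:2007.14112.
\bibitem{KK} T. Kania and T. Kochanek, \emph{The ideal of weakly compactly generated operators acting on a Banach space}, arXiv:1206.5424.
\bibitem{Ka} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980), 133--150.
\bibitem{LW} R. J. Loy and G. A. Willis, \emph{Continuity of derivations on $\B(E)$ for certain Banach spaces $E$}, J. London Math. Soc. 40 (1989), 327--346.
\bibitem{Ng} K.-F. Ng, \emph{On a theorem of Dixmier}, Math. Scand. 29 (1971), 279--280.
\end{thebibliography}

\end{document}
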